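# The Sharp Tradeoff Between Menu Size and Revenue for Correlated Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Nisan proved that, for $k\ge2$ correlated goods, menus of bounded size guarantee no positive fraction of the optimal revenue. We determine the rate of this failure. For values in $[1,H]^k$, the fraction guaranteed by menus of size $m$ is
$$\Theta_k\Big(\min\Big\{1,\ \big(m^{2/(k+1)}/\log H\big)^{(k-1)/(k+1)}\Big\}\Big)$$
for all $m\ge1$ and $H\ge2$. For unrestricted values, the largest ratio of the revenue of an $m$-entry menu to the bundling revenue is $\Theta(m^{(k-1)/(k+1)})$, with constants independent of $k$. We also find the exact worst-case ratio of deterministic revenue to bundling revenue.

## 1. Introduction

A seller offers $k\ge2$ goods to one additive buyer, whose valuation $X\in\mathbb R_+^k$ has an arbitrary known distribution. A mechanism gives type $x$ an allocation $q(x)\in[0,1]^k$ and charges $s(x)\ge0$. It is incentive compatible (IC) and individually rational (IR):
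$$q(x)\cdot x-s(x)\ge\max\{0,\ q(x')\cdot x-s(x')\}\qquad\text{for all }x,x'.$$
Its *menu size* is the number of its nonzero outcomes $(q(x),s(x))$.

Write $\mathrm{Rev}(X)$ for the supremum of $\mathbb E\,s(X)$. Write $\mathrm{Rev}_{[m]}(X)$ and $\mathrm{DRev}(X)$ for the suprema over mechanisms of menu size at most $m$ and over deterministic mechanisms. The bundling revenue is $\mathrm{BRev}(X)=\sup_t t\,\mathbb P[\|X\|_1\ge t]=\mathrm{Rev}_{[1]}(X)$. The guaranteed fraction of optimal revenue is
$$G_k(m,H)=\inf\Big\{\frac{\mathrm{Rev}_{[m]}(X)}{\mathrm{Rev}(X)}:\ X\text{ takes values in }[1,H]^k\Big\}.$$

### Previous results

The main theorem of Hart and Nisan [HN19, Theorem A] says that no bounded menu size guarantees a positive fraction of $\mathrm{Rev}$. Briest, Chawla, Kleinberg and Weinberg [BCKW15] had proved the corresponding separation for three or more goods in the unit-demand model. The quantitative bounds in [HN19] are:

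- $cm^{1/7}\le\sup_X \mathrm{Rev}_{[m]}/\mathrm{BRev}\le m$ (Theorem C). They note that the construction of [BCKW15] gives a somewhat better lower exponent for larger $k$.
- $G_2(m,H)\ge1-\varepsilon$ when $m\ge C\varepsilon^{-5}\log^2(H/\varepsilon)$ (Theorem B). Their construction shows that $m\ge(\log H)^{1/7-o(1)}$ is necessary.
- $\sum_{\ell=1}^k\frac1\ell\binom k\ell\le\sup_X\mathrm{DRev}/\mathrm{BRev}\le2^k-1$ (Proposition 7.3 and Theorem D). They show that the lower bound is exact for $k=2$.

In the unit-demand model, Dughmi, Han and Nisan [DHN14] showed that $(\varepsilon^{-1}\log(kH/\varepsilon))^{O(k)}$ entries give a $1-\varepsilon$ fraction, and that $k$ entries give an $\Omega(1/\log H)$ fraction. They also showed that once $k$ exceeds a constant multiple of $\log H$, beating $O(1/\log H)$ requires complexity exponential in $k$. Psomas, Schvartzman and Weinberg [PSW22] showed that every gap between $\mathrm{Rev}$ and $\mathrm{BRev}$ is witnessed, up to a factor 9, by a sequence of the kind used in [HN19].

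I know of no sharper bounds for fixed $k$. In particular, I know of no earlier $o(m)$ upper bound on $\mathrm{Rev}_{[m]}/\mathrm{BRev}$.

### New results

Throughout,
$$\alpha=\frac{k-1}{k+1},\qquad\beta=\frac2{k+1}=1-\alpha .$$

**Theorem 1.** For every $k\ge2$ there are $c_k,C_k>0$ such that, for all $m\ge1$ and $H\ge2$,
$$c_k\min\Big\{1,\Big(\frac{m^\beta}{\log H}\Big)^{\alpha}\Big\}\le G_k(m,H)\le C_k\min\Big\{1,\Big(\frac{m^\beta}{\log H}\Big)^{\alpha}\Big\}.$$

The remaining theorems have explicit constants and hold for every $k\ge2$.

**Theorem 2.**

(a) For every $m\ge1$,
$$\frac{m^\alpha}{400}\le\sup_X\frac{\mathrm{Rev}_{[m]}(X)}{\mathrm{BRev}(X)}\le900\,m^\alpha .$$

(b) For every integer $n\ge1$, the supremum of $\mathrm{Rev}(X)/\mathrm{BRev}(X)$ over $X$ with values in $[1,2^n]^k$ lies between $n^\alpha/400$ and $1800\,n^\alpha$.

(c) There is a single $X$ with $0<\mathrm{BRev}(X)<\infty$ and $\mathrm{Rev}_{[m]}(X)\ge m^\alpha\,\mathrm{BRev}(X)/800$ for all $m$.

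**Theorem 3.** If $0<\varepsilon<1$ and $m\ge\big(3600(1+\ln H)/\varepsilon^2\big)^{(k+1)/2}$, then $G_k(m,H)\ge1-\varepsilon$.

**Theorem 4.** $\displaystyle\sup_X\frac{\mathrm{DRev}(X)}{\mathrm{BRev}(X)}=\sum_{\ell=1}^k\frac1\ell\binom k\ell .$

By Theorems 1 and 3, for fixed $k$, the menu size needed to guarantee any fixed fraction in $(0,1)$ is $\Theta((\log H)^{(k+1)/2})$. I do not claim that the dependence on $\varepsilon$ in Theorem 3 is optimal. For two goods the comparison is as follows.

| Quantity | Previous bounds | This paper |
|---|---|---|
| $\sup\mathrm{Rev}_{[m]}/\mathrm{BRev}$ | $m^{1/7}$ to $m$ | $\Theta(m^{1/3})$ |
| $\sup\mathrm{Rev}/\mathrm{BRev}$ on $[1,H]^2$ | $(\log H)^{1/7-o(1)}$ to $\log H$ | $\Theta((\log H)^{1/3})$ |
| Menu size for a fixed fraction | $(\log H)^{1/7-o(1)}$ to $\log^2H$ | $\Theta((\log H)^{3/2})$ |

Theorem 1 also holds for a unit-demand buyer. Every unit-demand menu is an additive menu with the same revenue, and dividing an additive menu by $k$ gives a unit-demand menu of the same size [HN19, Appendix A.3].

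**Notation.** We write $|\cdot|$ for the Euclidean norm, $B$ for the Euclidean unit ball, and $\omega_d$ for its volume in $\mathbb R^d$. The letters $c,C$ denote positive constants that depend only on $k$ and may change between occurrences. In the menus we construct, ties are broken toward the higher price. Our upper bounds on revenue hold for any tie-breaking.

## 2. Tools

### 2.1 Two reductions

**Finite support.** It suffices to prove an inequality $\mathrm{Rev}_{[m]}\ge\gamma\,\mathrm{Rev}$ on $[1,H]^k$ for finitely supported $X$. This follows from the standard discounting argument (see [BBHM08, HN25]).

Suppose that $\|x-x'\|_1\le\varepsilon^2$, that $x$ chooses $(g,t)$, and that $x'$ chooses the discounted version of $(g',t')$ after all prices are multiplied by $1-\varepsilon$. Adding the two incentive constraints gives $t'\ge t-\varepsilon$. So both $\mathrm{Rev}$ and $\mathrm{Rev}_{[m]}$ converge to their values at $X$ when $X$ is rounded to finer and finer grids.

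Finite support also suffices for bounding the revenue of a finite menu by a multiple of $\mathrm{BRev}$ on all of $\mathbb R_+^k$. For each entry of positive price, move all types choosing it to one such type whose $\ell_1$-norm is within a factor $1+\varepsilon$ of their infimum. Move all other types to $0$. The revenue is unchanged, and $\mathrm{BRev}$ grows by a factor of at most $1+\varepsilon$.

**Signed menus.** A *signed menu* is a finite set of pairs $(z,t)\in\mathbb R^k\times\mathbb R_+$. The buyer maximizes $z\cdot x-t$ over these pairs and $(0,0)$.

**Lemma 5.** If a signed menu with at most $m$ entries, all with $z\in[-R,R]^k$, earns $V$ from $X$, then $\mathrm{Rev}_{[m]}(X)\ge V/(2R)$.

*Proof.* Map every option, including $(0,0)$, by $(z,t)\mapsto(z+R\mathbf 1,\ t)/(2R)$. This preserves preferences and puts the allocations in $[0,1]^k$. Then replace the image of $(0,0)$ by $(0,0)$. This only makes the free option worse, so every type that paid a positive amount keeps its choice. ∎

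### 2.2 Record types

The next lemma is a discrete form of [HN19, Theorem 5.1]; compare [PSW22].

**Lemma 6.** Let $A$ be a finite set of types with weights $p(x)\ge0$. Let $N:A\to(0,\infty)$ satisfy $t\cdot p(\{N\ge t\})\le\kappa$ for all $t>0$. For any mechanism there are $x_1,\dots,x_n\in A$ with the following properties. Put $(q_i,s_i)=(q(x_i),s(x_i))$, $(q_0,s_0)=(0,0)$, and $\delta_i=(s_i-s_{i-1})/N(x_i)$. Then $N(x_i)$ is strictly increasing, all $\delta_i$ are positive, and
$$\sum_{x\in A}p(x)s(x)\le\kappa\sum_{i=1}^n\delta_i,\qquad (q_i-q_j)\cdot x_i\ge\delta_iN(x_i)\quad(0\le j<i).$$

*Proof.* List $A$ by increasing $N$, breaking ties by decreasing $s$. Let the $x_i$ be the types whose payment is positive and exceeds all earlier payments. Every $x\in A$ satisfies
$$s(x)\le\sum_{i:\,N(x_i)\le N(x)}(s_i-s_{i-1}).$$
Summing with weights $p(x)$ gives the first inequality. The second follows from IC and IR, since $(q_i-q_j)\cdot x_i\ge s_i-s_j\ge s_i-s_{i-1}$. ∎

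### 2.3 A packing inequality

The sequences in the next lemma are the gap sequences of [HN19]. In convex geometry, such sequences are called convexified packings [AMST04]. The proof adds a round body to each point, as in Dudley's approximation of convex sets [D74]. Using a level set of the logarithmic barrier in place of a ball makes the constant independent of $k$.

**Lemma 7.** Let $g_0,\dots,g_n\in[0,1]^k$, $y_1,\dots,y_n\in\mathbb R^k\setminus\{0\}$ and $\delta_i>0$ satisfy $(g_i-g_j)\cdot y_i\ge\delta_i\|y_i\|_1$ for $0\le j<i\le n$. Then
$$\sum_{i=1}^n\delta_i^{(k+1)/2}\le900^{(k+1)/2},\qquad\text{and hence}\qquad\sum_{i=1}^n\delta_i\le900\,n^\alpha .$$

*Proof.* Let $F(u)=-\sum_j\ln(1-u_j^2)$ on $(-1,1)^k$. The set $W=\{F\le k\}$ is a convex body. Fix $y\ne0$ and $0<\delta\le1$, and let $u$ maximize $y\cdot u$ over $W$. We claim that
$$W(y,\delta):=\{u'\in W:\ y\cdot(u-u')<\delta\|y\|_1\}\quad\text{has volume at least }2^{-k}(\delta/25)^{(k+1)/2}.\tag{1}$$

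We have $F(u)=k$ and $\nabla F(u)=\lambda y$ with $\lambda>0$. By convexity, $k\le\nabla F(u)\cdot u\le\lambda\|y\|_1$. Put $a_j=1-u_j^2$, so that $\prod_j a_j=e^{-k}$ and $\lambda y_j=2u_j/a_j$. Put $\tau=\sqrt\delta/5$.

Consider the vectors $w\in[-1,1]^k$ with $|u\cdot w|\le k\tau$. They form a set of volume at least $\tau2^k$. Indeed, for uniform $w$, the density of $u\cdot w$ is even, log-concave, and supported in $[-k,k]$.

For such a $w$, set $v_j=\tau a_jw_j$. Then $1-(u_j+v_j)^2=a_j(1-\xi_j)$, where
$$\xi_j=2\tau u_jw_j+\tau^2a_jw_j^2,\qquad|\xi_j|\le2.2\,\tau<\tfrac12 .$$
Since $-\ln(1-\xi)\le\xi+\xi^2$ for $|\xi|\le\frac12$,
$$F(u+v)\le k+2k\tau^2+k\tau^2+4.84\,k\tau^2\le k(1+8\tau^2).$$
By convexity and $F(0)=0$, the point $u'=(u+v)/(1+8\tau^2)$ lies in $W$. Moreover $|y\cdot v|=2\tau|u\cdot w|/\lambda\le2\tau^2\|y\|_1$, so
$$y\cdot(u-u')=y\cdot(8\tau^2u'-v)\le10\tau^2\|y\|_1<\delta\|y\|_1 .$$
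Thus $u'\in W(y,\delta)$. The affine map $w\mapsto u'$ has determinant $\tau^ke^{-k}(1+8\tau^2)^{-k}\ge(\tau/4)^k$. This proves (1).

The hypothesis implies $\delta_i\le1$. It also implies that $g_i+W(y_i,\delta_i)$ misses $g_j+W$ for $j<i$, as one sees by taking scalar products with $y_i$. The sets $g_i+W(y_i,\delta_i)$ are therefore disjoint subsets of $[-1,2]^k$. Hence
$$\sum_i(\delta_i/25)^{(k+1)/2}\le6^k\le36^{(k+1)/2}.$$
Hölder's inequality gives the second assertion. ∎

## 3. Proofs of Theorems 2–4

### Theorem 2: upper bounds

Assume finite support, and apply Lemma 6 to the nonzero types with their probabilities.

For (a), take $N(x)=\|x\|_1$ and $\kappa=\mathrm{BRev}(X)$. The records have distinct positive payments, so there are at most $m$ of them. Lemma 7 gives the bound.

For (b), let $N(x)$ be the least of $2k,4k,\dots,2^nk$ that is at least $\|x\|_1$. Then $\|x\|_1\le N(x)\le2\|x\|_1$, so we may take $\kappa=2\,\mathrm{BRev}(X)$. There are at most $n$ records, and Lemma 7 applies again.

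### Theorem 2: lower bounds

We use the framework of [BCKW15, HN19] with an optimal packing. Let $\delta=m^{-\beta}/25$. Greedily choose points of $[1,2]^k$ such that any two satisfy
$$\big||y|^2-|y'|^2\big|+|y-y'|^2\ge\delta k .$$
A chosen point $y$ excludes only points $y'$ with $|y'-y|<\sqrt{\delta k}$ and $|y\cdot(y'-y)|<\delta k/2$. These lie in a cylinder of radius $\sqrt{\delta k}$ and height $\delta\sqrt k$. Since $\omega_d\le(2\pi e/d)^{d/2}$, its volume is
$$\omega_{k-1}k^{k/2}\delta^{(k+1)/2}\le\sqrt{ek}\,(2\pi e)^{(k-1)/2}\delta^{(k+1)/2}\le(25\delta)^{(k+1)/2}=\frac1m .$$
So we can choose $m$ points. Order them as $y_1,\dots,y_m$ by increasing Euclidean norm, and set $y_0=0$. For $0\le j<i$,
$$(y_i-y_j)\cdot y_i=\tfrac12\big(|y_i|^2-|y_j|^2+|y_i-y_j|^2\big)\ge\delta k/2 .$$

Let $X$ equal $x_i=2^{i-1}y_i\in[1,2^m]^k$ with probability $2^{-i}$, with the last probability doubled. Since $\|x_i\|_1\le2^ik$, and the indices $\ge i$ have total probability $2^{1-i}$, we have $\mathrm{BRev}(X)\le2k$.

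Offer $y_i/2$ at price $2^{i-3}\delta k$ for each $i$. Type $x_i$ weakly prefers entry $i$ to every cheaper option. The revenue is therefore at least $m\delta k/8=km^\alpha/200$. This proves (a), and taking $m=n$ proves (b).

For (c), concatenate the sequences $(y_i)$ constructed for $m=1,2,4,\dots$, and let $X=2^{i-1}y_i$ with probability $2^{-i}$ for all $i\ge1$. Again $\mathrm{BRev}(X)\le2k$. Given $m$, take the block whose length lies in $(m/2,m]$ and offer only its entries, priced as above with that block's $\delta$. This earns at least $km^\alpha/400$. ∎

### Theorem 3

Assume finite support and fix a mechanism. Put $\sigma=\varepsilon/2$ and $\theta=\sigma^2/(1+\ln H)$. Start with $M=\{(0,0)\}$ and process the types by increasing payment. Add $(q(x),s(x))$ to $M$ if
$$(q(x)-g)\cdot x\ge\theta\|x\|_1\qquad\text{for every }(g,t)\text{ already in }M.$$
By Lemma 7, at most $(900/\theta)^{(k+1)/2}\le m$ entries are added. For every type $x$, some $(g,t)\in M$ has $t\le s(x)$ and $g\cdot x\ge q(x)\cdot x-\theta\|x\|_1$.

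Offer $M$ with prices multiplied by $1-\sigma$, and suppose $x$ picks the discounted version of $(g',t')$. With $U=q(x)\cdot x-s(x)$,
$$U+\sigma t'\ge g'\cdot x-(1-\sigma)t'\ge g\cdot x-(1-\sigma)t\ge U+\sigma s(x)-\theta\|x\|_1 .$$
Hence $t'\ge s(x)-\theta\|x\|_1/\sigma$. Also,
$$\mathbb E\|X\|_1=k+\int_k^{kH}\mathbb P[\|X\|_1\ge t]\,dt\le(1+\ln H)\,\mathrm{BRev}(X).$$
The new menu therefore earns at least $(1-\sigma)(\mathbb E\,s(X)-\sigma\,\mathrm{Rev}(X))$. Taking the supremum over mechanisms gives $\mathrm{Rev}_{[m]}\ge(1-\sigma)^2\,\mathrm{Rev}\ge(1-\varepsilon)\,\mathrm{Rev}$. ∎

### Theorem 4

The lower bound is [HN19, Proposition 7.3], stated in Section 1. For the upper bound, assume finite support and apply Lemma 6 with $N(x)=\|x\|_1$ and $\kappa=\mathrm{BRev}(X)$. Let $S_i$ be the set of goods allocated to $x_i$, and let $S_0=\emptyset$. For $j<i$,
$$\sum_{e\in S_i\setminus S_j}(x_i)_e\ge\delta_i\|x_i\|_1>0.\tag{2}$$

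Call a subset of $S_i$ *new at step $i$* if it lies in no $S_j$ with $j<i$. By (2), $S_i$ is new. The empty set is never new, and each set is new at most once. Give each nonempty set $S$ the weight $1/\#S$. The total weight is $\sum_\ell\frac1\ell\binom k\ell$, so it suffices to show that the sets new at step $i$ have weight at least $\delta_i$.

Let $\ell=\#S_i$. Let $a$ be the number of $e\in S_i$ for which $S_i\setminus\{e\}$ is not new, and put $a'=\max(a,1)$. Each such $e$ satisfies $(x_i)_e\ge\delta_i\|x_i\|_1$ by (2). Together with $\delta_i\le1$, this gives $\delta_i\le1/a'$.

There are at least $\ell-a'+1$ new sets, each of weight at least $1/\ell$. Finally, $(\ell-a'+1)/\ell\ge1/a'$ because $1\le a'\le\ell$. ∎

## 4. Theorem 1: the revenue guarantee

Fix a finitely supported $X$ in $[1,H]^k$, with probabilities $p(x)$, and a mechanism $(q,s)$. Put $L=\ln(kH)$ and $\eta=m^{-\beta}$. We prove
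$$\mathbb E\,s(X)\le C(1+\eta L)^\alpha\,\mathrm{Rev}_{[m]}(X),\tag{3}$$
which gives the lower bound on $G_k(m,H)$.

Types paying less than $1$ contribute at most $1\le\mathrm{Rev}_{[m]}(X)$. Let $S$ be the set of remaining types.

The plan is to attach to each type a convex cap and to offer $m$ random points as allocations. Caps of equal volume that share a central point have comparable shapes, which lets us apply Lemma 7 locally. This use of equal-volume caps is inspired by the cap coverings of Bárány and Larman [BL88].

### 4.1 The caps

Let $(g_j,t_j)$ be the outcomes chosen on the support of $X$. For $1\le t\le kH$ define
$$M(t)=\Big\{\sum_j\lambda_jg_j:\ \lambda_j\ge0,\ \sum_j\lambda_j\le1,\ \sum_j\lambda_jt_j\le t\Big\},$$
$$\rho(t)=1+\frac{\ln t}L,\qquad K(t)=M(t)+\rho(t)B .$$
The convex bodies $K(t)$ increase with $t$, contain $B$, and lie in $\Omega=[-2,3]^k$. They vary continuously, because $(t'/t)M(t)\subseteq M(t')\subseteq M(t)$ for $t'\le t$. Put
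$$h_t(x)=\max_{z\in K(t)}z\cdot x,\qquad D_x(t)=\{z\in K(t):\ z\cdot x\ge h_t(x)-t\}.$$

Let $x\in S$. By IC and IR, $z\cdot x\le q(x)\cdot x-s(x)+t$ for all $z\in M(t)$. Also $q(x)\in M(s(x))$. Consequently,
$$h_t(x)\le h_{s(x)}(x)-(s(x)-t)\qquad\text{for }t\le s(x),\tag{4}$$
$$q(x)+\rho(t)\,x/|x|\in D_x(t)\qquad\text{for }t\ge s(x).\tag{5}$$
The growth of $\rho$ gives
$$h_t(x)-h_{t'}(x)\ge|x|\ln(t/t')/L\qquad\text{for }t'\le t.\tag{6}$$

Let $v$ be the volume of a cap of $B$ of height $\eta$. It has order $\eta^{(k+1)/2}$, so $c/m\le v\le C/m$. If $t\ge\eta|x|$, then $D_x(t)$ contains a translate of such a cap.

Call $x\in S$ *large* if $\operatorname{vol}D_x(s(x))\ge v$, and *small* otherwise. For small $x$ we have $s(x)<\eta|x|$. By continuity there is $T(x)$ with
$$s(x)<T(x)\le\eta|x|,\qquad\operatorname{vol}D_x(T(x))=v .$$

Sample $m$ independent uniform points of $\Omega$. We price them in two ways, one for each kind of type.

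### 4.2 Large types

Let $\pi(z)=\min\{s(x):x\in S,\ z\in K(s(x))\}$. Offer each sampled point $z$ for which this is defined at price $\pi(z)/4$.

Fix a large $x$ and write $s=s(x)$. Shrink $D_x(s)$ by a factor $4$ toward a point maximizing $z\cdot x$. The resulting set has volume at least $4^{-k}v$, so it contains a sampled point $z$ with probability at least $c$.

In that event $z\cdot x\ge h_s(x)-s/4$ and $\pi(z)\le s$. So $z$ gives utility at least $h_s(x)-s/2$, which is positive. By (4), any entry $z'$ with $\pi(z')<s/2$ gives utility less than $h_s(x)-s/2$. Thus $x$ pays at least $s/8$. Averaging over the sample and using Lemma 5,
$$\sum_{x\text{ large}}p(x)s(x)\le C\,\mathrm{Rev}_{[m]}(X).\tag{7}$$

### 4.3 Small types

Write $D_x=D_x(T(x))$. By John's theorem [J48], there are a point $o_x$ and an origin-centered ellipsoid $E_x$ with
$$o_x+E_x\subseteq D_x\subseteq o_x+kE_x .$$
In particular, $k^{-k}v\le\operatorname{vol}E_x\le v$.

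On $D_x$, the function $z\cdot x$ ranges over an interval of length exactly $T(x)$. This is because $0\in K(T(x))$ and $h_{T(x)}(x)\ge|x|\ge T(x)$. Therefore
$$\frac{T(x)}{2k}\le\max_{e\in E_x}e\cdot x\le\frac{T(x)}2.\tag{8}$$
Let $Z_x=o_x+\frac12E_x$. Every $z\in Z_x$ satisfies
$$z+\tfrac12E_x\subseteq D_x\subseteq z+2kE_x,\qquad z\cdot x\ge h_{T(x)}(x)-T(x)+\frac{T(x)}{4k}.\tag{9}$$

For $z\in\Omega$ define
$$A_z=\{x\text{ small}:z\in Z_x\},\qquad\kappa(z)=\max_{t>0}\ t\,\mathbb P[X\in A_z,\ T(X)\ge t].$$

**Lemma 8.** For every $z\in\Omega$, $\ \sum_{x\in A_z}p(x)s(x)\le C(1+\eta L)^\alpha\kappa(z)$.

*Proof.* Assume $A_z\neq\emptyset$. Let $x^*$ minimize $T$ on $A_z$, and put $T^*=T(x^*)$ and $E=E_{x^*}$.

*The caps have comparable shapes.* For $x\in A_z$ we have $z+\frac12E\subseteq K(T^*)\subseteq K(T(x))$. Since $z\in D_x$, it follows that $z+e/2\in D_x$ whenever $e\in E$ and $e\cdot x\ge0$. By (9) and symmetry,
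$$E\subseteq4kE_x .$$
In coordinates in which $E$ is the unit ball, the semiaxes of $E_x$ are at least $1/(4k)$ and their product is at most $k^k$. Hence $E_x\subseteq CE$.

It follows that a single parallelepiped $\Pi=a+J[0,1]^k\subseteq z+CE$, with $J$ an invertible matrix, contains $D_x$ for all $x\in A_z$. The scalar product with $x$ ranges over an interval of length $\|J^{\mathsf T}x\|_1$ on $\Pi$. By $E\subseteq4kE_x$ and (8),
$$\|J^{\mathsf T}x\|_1\le C\,T(x)\qquad(x\in A_z).\tag{10}$$

*There are few scales.* For $x\in A_z$,
$$h_{T(x)}(x)-T(x)\le z\cdot x\le h_{T^*}(x).$$
By (6), $\ln(T(x)/T^*)\le L\,T(x)/|x|\le\eta L$. Let $N(x)$ be $T(x)$ rounded up to a power of $2$. Then $N$ takes at most $2(1+\eta L)$ values on $A_z$.

*Packing.* Apply Lemma 6 to $A_z$ with this $N$ and with $\kappa=2\kappa(z)$. It gives records $x_1,\dots,x_n$ with $n\le2(1+\eta L)$ and with $T(x_i)$ increasing. By (5), the points
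$$\hat q_i=q(x_i)+\rho(T(x_i))\,x_i/|x_i|$$
lie in $\Pi$. Since $\rho$ is increasing, (10) gives, for $1\le j<i$,
$$(\hat q_i-\hat q_j)\cdot x_i\ge(q(x_i)-q(x_j))\cdot x_i\ge\delta_iN(x_i)\ge c\,\delta_i\|J^{\mathsf T}x_i\|_1 .$$
Apply Lemma 7 to the points $J^{-1}(\hat q_i-a)\in[0,1]^k$ and the directions $J^{\mathsf T}x_i$. It gives $\sum_{i\ge2}\delta_i\le Cn^\alpha$. Also $\delta_1\le1$, because $s\le T\le N$. Lemma 6 now gives the claim. ∎

When $A_z\ne\emptyset$, let $\tau(z)$ be the least maximizer in the definition of $\kappa(z)$. It equals $T(x)$ for some $x\in A_z$, so $z\in K(\tau(z))$. Offer each sampled point $z$ with $A_z\neq\emptyset$ at price $\tau(z)/(8k)$.

Fix a small $x$. Suppose that exactly one sampled point $z$ lies in $D_x$, that $z\in Z_x$, and that $\tau(z)\le T(x)$. By (9), $z$ gives utility greater than $h_{T(x)}(x)-T(x)$, which is nonnegative. Every cheaper entry $z'$ lies in $K(T(x))\setminus D_x$, so $z'\cdot x<h_{T(x)}(x)-T(x)$. Hence $x$ pays at least $\tau(z)/(8k)$.

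Since $v\le C/m$ and $v/5^k\le\frac12$, we have $(1-v/5^k)^{m-1}\ge c$. The expected revenue of this signed menu is therefore at least
$$\sum_{x\text{ small}}p(x)\,\frac m{5^k}\Big(1-\frac v{5^k}\Big)^{m-1}\int_{Z_x}\frac{\tau(z)}{8k}\,\mathbf 1[\tau(z)\le T(x)]\,dz\ \ge\ c\,m\int_\Omega\kappa(z)\,dz .$$
By Lemma 8, the right side is at least
$$\frac{c\,m}{(1+\eta L)^\alpha}\sum_{x\text{ small}}p(x)s(x)\operatorname{vol}Z_x\ \ge\ \frac c{(1+\eta L)^\alpha}\sum_{x\text{ small}}p(x)s(x).$$
Together with Lemma 5 and (7), this proves (3). ∎

## 5. Theorem 1: the matching distribution

Put $d=k-1$. The types will have the form $2^\ell(u,1)$ with $u\in\mathbb R^d$. At each level $\ell$, the vector $u$ is uniform on a different small translate of a fixed finite set $P$. A large menu can recognize the translate and so price the levels differently. We show that a menu of size $m$ gains only a constant factor in this way.

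### 5.1 A point set that no convex set oversamples

**Lemma 9.** For every integer $n\ge1$ there is $P\subset[1,2]^d$ with $\#P\ge cn^d$ and pairwise $\ell_\infty$-distances at least $1/n$, such that
$$\#(P\cap A)\le C\Big(n^d\operatorname{vol}(A+wB)+\frac1{nw}\Big)$$
for every convex $A\subset\mathbb R^d$ and every $w>0$.

*Proof.* After rescaling, we need a $1$-separated set of at least $cn^d$ points in $[0,n]^d$ with $\#(P\cap A)\le C(\operatorname{vol}(A+wB)+1/w)$. We use the probabilistic deletion method.

Take a Poisson process of small constant intensity $\lambda$ on $[0,n]^d$. Call a set $Q$ of $j\ge d+2$ of its points *crowded* if
$$\operatorname{vol}(\operatorname{conv}Q+B/j)\le j .$$
Delete every point that belongs to a crowded set or is within $\ell_\infty$-distance $1$ of another point.

A crowded set of size $j$ has diameter at most $Cj^d$, since $\operatorname{conv}Q+B/j$ contains a cylinder of radius $1/j$ around a diameter. Given $u\in Q$, choose $u_1,\dots,u_d\in Q$ maximizing $|\det(u_1-u,\dots,u_d-u)|$, which is almost surely nonzero. By Cramer's rule, $Q$ lies in the parallelepiped $u+\sum_i[-1,1](u_i-u)$. Its volume is at most $2^dd!\operatorname{vol}(\operatorname{conv}Q)\le Cj$.

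Now condition on the process having a point at $u$; the other points still form a Poisson process. Count first the choices of $u_1,\dots,u_d$ and then the remaining points. The expected number of crowded $j$-sets containing $u$ is at most
$$\big(C\lambda j^{d^2}\big)^d\,\frac{(C\lambda j)^{j-d-1}}{(j-d-1)!}\le(C'\lambda)^{j-1},$$
where we used $j^i/i!\le e^j$, and $C'$ depends only on $d$. So $u$ is deleted with probability at most $2^d\lambda+\sum_{j\ge d+2}(C'\lambda)^{j-1}$. For small $\lambda=\lambda(d)$ this is at most $\frac12$. Some realization therefore leaves a set $P$ of at least $\lambda n^d/2$ points.

Suppose a convex set $A$ contains exactly $j\ge1$ points of $P$. If $j\ge\max(d+2,1/w)$, these points are not crowded, so $j<\operatorname{vol}(A+wB)$. Otherwise $j\le d+1+1/w$. This also suffices, because $\operatorname{vol}(A+wB)+1/w\ge\min(1,\omega_d)$. ∎

### 5.2 The distribution and its optimal revenue

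Let $n=\lceil m^{1/(k+1)}\rceil$, take $P$ from Lemma 9, and let $r\ge1$ be an integer to be chosen later. Put
$$\delta=(2rn)^{-2},\qquad\Lambda=r^d(rn)^2=r^{k+1}n^2 .$$
Divide the levels $\ell=0,\dots,\Lambda-1$ into $(rn)^2$ consecutive *rounds* of $r^d$ levels each. Let $j(\ell)\ge1$ be the number of the round containing $\ell$. Within each round, let $\theta_\ell$ run once through $\sqrt\delta\,\{0,\dots,r-1\}^d$. Put
$$P_\ell=P+\theta_\ell\subset[1,3]^d .$$
Points belonging to different levels of the same round are at distance at least $\sqrt\delta$.

Choose level $\ell$ with probability $2^{-\ell-1}$, with the last probability doubled. Choose $u$ uniformly from $P_\ell$, and set $X=2^\ell(u,1)$. Then $X$ takes values in $[1,4^\Lambda]^k$.

For each $\ell$ and each $u\in P_\ell$, offer the signed allocation
$$z_{\ell,u}=\Big(u,\ \frac{j(\ell)\delta-|u|^2}2\Big)\in[-5k,5k]^k\qquad\text{at price }2^{\ell-1}\delta .$$
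For $\ell'<\ell$ and $u'\in P_{\ell'}$,
$$(z_{\ell,u}-z_{\ell',u'})\cdot(u,1)=\tfrac12\big(|u-u'|^2+(j(\ell)-j(\ell'))\delta\big)\ge\delta/2 .$$
Also $z_{\ell,u}\cdot(u,1)\ge\delta/2$. So each type at level $\ell$ pays at least $2^{\ell-1}\delta$, and the menu earns at least $\Lambda\delta/4=r^d/16$. By Lemma 5,
$$\mathrm{Rev}(X)\ge c\,r^{k-1}.\tag{11}$$

### 5.3 Menus of size $m$ earn only a constant

**Lemma 10.** $\mathrm{Rev}_{[m]}(X)\le C$, with $C$ independent of $m$ and $r$.

*Proof.* Fix a mechanism with at most $m$ entries $((a_i,b_i),t_i)$, where $a_i\in[0,1]^d$ and $b_i\in[0,1]$. Let index $0$ denote the zero outcome. The type $2^\ell(u,1)$ chooses an index $i=i_\ell(u)$ maximizing
$$a_i\cdot u+b_i^\ell,\qquad\text{where }b_i^\ell=b_i-2^{-\ell}t_i .$$
Put $\gamma_{i\ell}=b_i^{\ell+1}-b_i^\ell=2^{-\ell-1}t_i$, and let $\gamma_\ell(u)$ be its value at $i=i_\ell(u)$. The revenue is at most
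$$\frac2{\#P}\sum_{\ell}\sum_{u\in P_\ell}\gamma_\ell(u).\tag{12}$$

*A potential.* For a vector of intercepts $\xi=(\xi_i)$, define
$$\Psi_\xi(z)=\max_i\big(\xi_i-\tfrac12|z-a_i|^2\big),\qquad\Phi(\xi)=\int_{[0,5]^d}\Psi_\xi(z)\,dz .$$
Both are nondecreasing in $\xi$, and $-\frac12|z|^2\le\Psi_{b^\ell}(z)\le1$. So the increments $\Delta_\ell=\Phi(b^{\ell+1})-\Phi(b^\ell)$ are nonnegative and satisfy $\sum_\ell\Delta_\ell\le C$.

We use the following inequality twice. If $a\cdot u+b\ge a'\cdot u+b'+t$ and $z=a+u+e$, then
$$\big(b-\tfrac12|z-a|^2\big)-\big(b'-\tfrac12|z-a'|^2\big)\ge t+(a-a')\cdot e+\tfrac12|a-a'|^2\ge t-\tfrac12|e|^2.\tag{13}$$
In both uses $a\in[0,1]^d$, $u\in[1,3]^d$ and $|e|\le1$, so $z\in[0,5]^d$.

*Types with $\gamma_\ell(u)>n^{-2}$.* Fix $\ell$. By (13),
$$\Psi_{b^{\ell+1}}-\Psi_{b^\ell}\ge\gamma_\ell(u)/2$$
on the ball of radius $1/(2n)$ centered at $a_{i_\ell(u)}+u$. For $u,u'\in P_\ell$, IC gives $(a_{i_\ell(u)}-a_{i_\ell(u')})\cdot(u-u')\ge0$. So the centers for $u\ne u'$ are at distance at least $|u-u'|\ge1/n$, and the balls have disjoint interiors. These types therefore contribute at most $Cn^d\Delta_\ell$ to $\sum_{u\in P_\ell}\gamma_\ell(u)$.

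*Types with $0<\gamma_\ell(u)\le n^{-2}$.* Fix $\ell$, and let $I_\ell=\{i:0<\gamma_{i\ell}\le n^{-2}\}$. Starting from $\xi=b^\ell$, raise the intercepts with indices in $I_\ell$, one at a time, from $b_i^\ell$ to $b_i^{\ell+1}$.

Let $\phi_i(u)=\max_j(a_j\cdot u+\xi_j)$ be the upper envelope just before intercept $i$ is raised, and put
$$f_i(u)=a_i\cdot u+b_i^{\ell+1}-\phi_i(u).$$
The function $f_i$ is concave and at most $\gamma_{i\ell}$. At this step the envelope rises by $f_i^+=\max(f_i,0)$. If $i_\ell(u)\in I_\ell$, the total rise at $u$ is at least $\gamma_\ell(u)$, so
$$\gamma_\ell(u)\le\sum_{i\in I_\ell}f_i^+(u).$$

Let $\Delta_{i\ell}$ be the rise of $\Phi$ at step $i$. Then $\sum_{i\in I_\ell}\Delta_{i\ell}\le\Delta_\ell$. For $0<t\le\gamma_{i\ell}$, the set $A_t=\{u\in[1,3]^d:f_i(u)\ge t\}$ is convex. By (13), $\Psi$ rises by at least $t/2$ on $a_i+A_t+\sqrt t\,B$. Therefore
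$$\int_0^{\gamma_{i\ell}}\operatorname{vol}(A_t+\sqrt t\,B)\,dt\le2\Delta_{i\ell}.$$
The counting bound of Lemma 9 also holds for the translate $P_\ell$. Using it with $w=\sqrt t$,
$$\sum_{u\in P_\ell}f_i^+(u)=\int_0^{\gamma_{i\ell}}\#(P_\ell\cap A_t)\,dt\le C\Big(n^d\Delta_{i\ell}+\frac{\sqrt{\gamma_{i\ell}}}n\Big).$$

*Summation.* For fixed $i$, the numbers $\gamma_{i\ell}$ halve from each level to the next. So $\sum_{\ell:\,i\in I_\ell}\sqrt{\gamma_{i\ell}}\le C/n$. Combining the two kinds of types,
$$\sum_\ell\sum_{u\in P_\ell}\gamma_\ell(u)\le Cn^d\sum_\ell\Delta_\ell+\frac{Cm}{n^2}\le Cn^d,$$
because $m\le n^{k+1}=n^{d+2}$. Since $\#P\ge cn^d$, the quantity (12) is at most $C$. ∎

### 5.4 Choice of $r$

Note that $n^2\le4m^\beta$. If $\log_4H<n^2$, the upper bound in Theorem 1 follows from $G_k\le1$.

Otherwise take $r=\lfloor(\log_4H/n^2)^{1/(k+1)}\rfloor\ge1$. Then $4^\Lambda\le H$, so $X$ takes values in $[1,H]^k$. By (11) and Lemma 10,
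$$G_k(m,H)\le C\,r^{-(k-1)}\le C\Big(\frac{m^\beta}{\log H}\Big)^{\alpha}.$$
Together with $G_k\le1$ and Section 4, this proves Theorem 1. ∎

## References

[AMST04] S. Artstein, V. Milman, S. Szarek, N. Tomczak-Jaegermann. On convexified packing and entropy duality. *Geometric and Functional Analysis* 14 (2004). arXiv:math/0407238.

[BBHM08] M.-F. Balcan, A. Blum, J. Hartline, Y. Mansour. Reducing mechanism design to algorithm design via machine learning. *Journal of Computer and System Sciences* 74 (2008).

[BCKW15] P. Briest, S. Chawla, R. Kleinberg, S. M. Weinberg. Pricing lotteries. *Journal of Economic Theory* 156 (2015).

[BL88] I. Bárány, D. Larman. Convex bodies, economic cap coverings, random polytopes. *Mathematika* 35 (1988).

[D74] R. Dudley. Metric entropy of some classes of sets with differentiable boundaries. *Journal of Approximation Theory* 10 (1974).

[DHN14] S. Dughmi, L. Han, N. Nisan. Sampling and representation complexity of revenue maximization. WINE 2014. arXiv:1402.4535.

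[HN19] S. Hart, N. Nisan. Selling multiple correlated goods: Revenue maximization and menu-size complexity. *Journal of Economic Theory* 183 (2019), 991–1029. arXiv:1304.6116.

[HN25] S. Hart, N. Nisan. The root of revenue continuity. arXiv:2507.15735.

[J48] F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant* (1948).

[PSW22] A. Psomas, A. Schvartzman, S. M. Weinberg. On infinite separations between simple and optimal mechanisms. NeurIPS 2022. arXiv:2205.13039.
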